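\documentclass{ws-p8-50x6-00}
\def\ab{\bar\alpha}

\begin{document}

\title{The rate of double-diffractive Higgs production at
next-to-leading logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\abstracts{We sum the terms $(\alpha_s\ln M/Q)^n$ in the amplitude for
$pp\to p+H+p$, where $Q$ is the transverse momentum of the screening
gluon. Soft gluons which connect it to the fusing gluons generate a
series that is missing from the standard (Durham) formula. We derive its
evolution equation for any $N_c$ and solve it in closed form. At
asymptotically large mass the cross section is $16e^{-8\gamma_E}=0.158$
times the Durham value. For a gluon anomalous dimension of 0.2--0.3 the
factor is 0.37--0.55. The factor cancels in the $H\to b\bar b$
signal-to-background ratio for forward protons. Away from the forward
direction, the $J_z=0$ rule is broken at leading twist by the gluon
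transversity distribution.}

A long-standing goal for the LHC is to see the Higgs boson in events
which contain nothing else. In the double-diffractive reaction
\begin{equation}
 pp\;\to\;p+H+p
\end{equation}
the momenta of the intact protons determine the central mass $M$ with a
resolution $\Delta M$ of a few GeV, and a $J_z=0$ selection rule
suppresses the $b\bar b$ continuum. Khoze~\cite{VAK}, reporting the
analysis of~\cite{KMR}, quoted a signal-to-background ratio $S/B$ of at
least $4\,(1~{\rm GeV}/\Delta M)$, and a cross section of 2.2~fb for
$M=120$~GeV at $\sqrt s=14$~TeV. With so few events, the feasibility of
the measurement depends on the normalization of the rate.

The standard calculation is the Durham one, see~\cite{HKRS} and
references therein. Two `active' gluons, with momentum fractions
$x_{1,2}$, fuse into the Higgs. A `screening' gluon of transverse
momentum $Q$ neutralizes the colour flow. The effective gluon-gluon
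luminosity is
\begin{equation}
\label{eq:lum}
 M^2\frac{\partial{\cal L}}{\partial y\,\partial M^2}
 =\hat S^2\left[\frac{\pi I}{(N_c^2-1)\,b}\right]^2,\qquad
 I=\int\frac{dQ^2}{Q^4}\,f_1(Q^2)f_2(Q^2),
\end{equation}
where $b$ is the $t$-slope and $\hat S^2$ is the gap survival factor.
The skewed unintegrated gluons are taken to be~\cite{MR,CF}
\begin{equation}
\label{eq:dur}
 f_i^{\rm Dur}=D\left[\sqrt{T(Q,M)}\;G_i(Q^2)\right],\qquad
 D\equiv\frac{\partial}{\partial\ln Q^2}.
\end{equation}
Here $G_i=H_g(x_i/2,x_i/2;Q^2)$ is the integrated skewed gluon
distribution, and
\begin{equation}
\label{eq:T}
 T(Q,M)=\exp\left\{-\int_{Q^2}^{M^2}\frac{dk^2}{k^2}
 \frac{\alpha_s(k^2)}{2\pi}\left[N_c\Bigl(1+K\frac{\alpha_s}{2\pi}\Bigr)
 \ln\frac{M^2}{k^2}-\frac{\beta_0}{2}\right]\right\}
\end{equation}
is the Sudakov factor, with $\beta_0=11N_c/3-2n_f/3$. We have included
the usual two-loop term~\cite{CDT}, $K=N_c(67/18-\pi^2/6)-5n_f/9$. The
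same $T$ is used on both sides of every comparison below.

The main advance since~\cite{VAK} is due to Coughlin and
Forshaw~\cite{CF}. They corrected the scale in $T$, which roughly halved
the rate, and checked it by a one-loop calculation of the virtual
corrections. In this form (\ref{eq:dur}) is regarded as accurate to
next-to-leading logarithms (NLL)~\cite{CF,HKRS}. On the other hand,
Cudell et al.~\cite{CDHI} remarked, in a study of dijets, that a gluon
rung which joins the central subprocess to the screening gluon is
enhanced by a single logarithm. To our knowledge such rungs have not been
summed with their full kernel. Here we sum them. They leave $T$
unchanged, but they modify the derivative in (\ref{eq:dur}).

To see that this matters, put
\begin{equation}
 \ab=\frac{N_c\alpha_s(Q^2)}{\pi},\qquad L=\ln\frac{M^2}{Q^2},\qquad
 \eta=\frac{\ab L}{4},\qquad \gamma_i=D\ln G_i ,
\end{equation}
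so that $D\ln\sqrt T=\eta+O(\alpha_s)$. The integral $I$ has its saddle
point at
\begin{equation}
\label{eq:saddle}
 2\eta+\gamma_1+\gamma_2=1 .
\end{equation}
Thus $\ab L$ is of order one however large $M$ may be, and all its powers
affect the normalization. By NLL accuracy we mean that all these powers
are kept, so that the relative error is $O(\alpha_s)$. At fixed $x_i$ we
have $\gamma_i=O(\alpha_s)$. We also allow $\alpha_s\ln(1/x_i)\sim1$, in
which case $0<\gamma_i<1/2$ need not be small. As in the Durham
calculation, rescattering is left in $\hat S^2$, and terms which depend on
the proton spin are omitted.

Our result is
\begin{equation}
\label{eq:main}
 I=e^{-4\gamma_E}\int\frac{dQ^2}{Q^4}\;T(Q,M)\,
 \hat G_1(Q^2)\,\hat G_2(Q^2),\qquad \hat G_i=R(D)^{-1}G_i ,
\end{equation}
where $\gamma_E$ is Euler's constant and
\begin{equation}
\label{eq:R}
 R(a)=(1-a)\,e^{-4\gamma_Ea}\,\frac{\Gamma^2(1-a)}{\Gamma^2(1+a)} .
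\end{equation}
To NLL accuracy $\hat G_i=G_i/R(\gamma_i)$, and at fixed $x_i$ simply
$\hat G_i=G_i$.

We start the derivation by separating the scales. Work in the Higgs rest
frame, where the active gluons carry $k^+=M$ and $k^-=M$. To find the
integrand of $I$ at a given $Q$, choose $\mu>Q$ with $\ln(\mu/Q)$ of order
one. There are three sources of large logarithms.

(i) Virtual partons with $k_t>\mu$ do not resolve the screening gluon.
They dress the on-shell $gg\to H$ vertex and give the factor
$T(\mu,M)$, up to a phase~\cite{CF}.

(ii) Partons with $k_t<\mu$, and with $k^+$ or $k^-$ of order $M$ or
larger, belong to the usual evolution of the protons. They build up the
densities $DG_i$.

(iii) Gluons with $k_t\sim Q$ and $k^\pm\ll M$ fill a rapidity interval
of length $L$ around the Higgs. These are the gluons to be summed.

Since (i) has been factored out, the gluons (iii) contribute
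$O(\alpha_s)$ per unit of rapidity. A shift of either end of the interval
by $O(1)$ is therefore beyond NLL. We split the interval into two parts,
of lengths $Y_1+Y_2=L$, and assign one part to the wave function of each
proton.

Let the fusion take place at the origin of the transverse plane. From now
on $r,z,q,k,l$ are transverse vectors. We call `spectators' the partons
of proton~1 with $k^+>Me^{-Y}$, other than the active gluon. They have
positions $r_j$ and colour generators ${\bf T}_j^a$. Before the collision
the spectators and the active gluon together form a colour singlet.
Afterwards the spectators alone must form a singlet. The same holds for
proton~2, so a Coulomb gluon has to pass between the two sets of
spectators. An exchange with an active gluon cannot replace it, because
one set would remain in an octet. The Coulomb gluon couples to the
transition charge density
\begin{equation}
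 j^i(q;Y)\;\propto\;\Bigl\langle p'\Bigl|\sum_j{\bf T}^c_j\,
 e^{iq\cdot r_j}\;a^{c,i}\Bigr|p\Bigr\rangle ,
\end{equation}
where $a^{c,i}$ annihilates the active gluon, with colour $c$ and
polarization $i$, at the origin. The amplitude is the colour-singlet
fusion amplitude ${\cal M}_{ik}$ contracted with
\begin{equation}
\label{eq:Iik}
 I^{ik}=-T(\mu,M)\int\frac{d^2q}{\pi q^2}\;j_1^i(q;Y_1)\,j_2^k(-q;Y_2).
\end{equation}
For forward protons we write $j^i=q^iF(q^2;Y)/q^2$. Then
$I^{ik}=\frac12\delta^{ik}I$, with $f=\sqrt{T(\mu,M)}\,F$. The
normalization is that of (\ref{eq:lum}), namely $F(Q^2;0)=DG$.

We next increase $Y$ by $dY$. We use the standard leading-logarithmic
form of the light-cone wave function~\cite{LC}. A system of fast charges
acquires a gluon of colour $a$ at the point $z$ with the amplitude
\begin{equation}
 \sqrt{\frac{\alpha_s\,dY}{\pi^2}}\;E^a(z),\qquad
 E^a(z)=\sum_n{\bf T}^a_n\,e(z-r_n),\qquad e(z)=\frac{z}{z^2},
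\end{equation}
and the virtual correction preserves the norm of the state. The fusion is
instantaneous for this gluon, because $k^-\ll M$.

In the incoming state the sum over $n$ includes the active gluon at
$z=0$. Colour neutrality allows us to replace its generator by
$-\sum_j{\bf T}_j$. In the outgoing state the active gluon is absent, but
there $\sum_j{\bf T}_j=0$. Hence the same operator describes the emission
in both states:
\begin{equation}
\label{eq:u}
 E^a(z)=\sum_j{\bf T}_j^a\,u_j,\qquad u_j=e(z-r_j)-e(z),\qquad
 u_j^2=\frac{r_j^2}{z^2(z-r_j)^2}.
\end{equation}
The replacement is also valid in the virtual term $E^a\cdot E^a$, since
the total charge obeys $[{\bf T}^a_{\rm tot},E^a]=0$ after summation over
$a$.

Let $W^c(r)$ be the Coulomb field of the spectators of proton~2,
integrated along the direction of motion of proton~1. In this field our
spectators are rotated in colour by
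${\cal U}=\prod_j\exp[iW^c(r_j){\bf T}_j^c]$. The new gluon is rotated by
$U^{ab}(z)=\delta^{ab}+f^{cab}W^c(z)+O(W^2)$. The real and virtual terms
together give
\begin{equation}
\label{eq:dU}
 \frac{\partial\,{\cal U}}{\partial Y}=\frac{\alpha_s}{2\pi^2}\int d^2z
 \left[2U^{ab}(z)\,E^a\cdot{\cal U}E^b-E^a\cdot E^a\,{\cal U}
 -{\cal U}\,E^a\cdot E^a\right].
\end{equation}
One screening gluon corresponds to the term linear in $W$. The
$\delta^{ab}$ part of the bracket is $-[E^a,[E^a,{\cal U}]]$, and
\begin{equation}
 [E^a,[E^a,{\bf T}_j^c]]=N_c\,u_j^2\,{\bf T}_j^c,\qquad
 2f^{cab}E^a\cdot E^b=iN_c\sum_ju_j^2\,{\bf T}_j^c .
\end{equation}
In the second identity the terms with two different spectators cancel by
the antisymmetry of $f^{cab}$. Thus (\ref{eq:dU}) maps the operator
$\sum_j{\bf T}^c_jW^c(r_j)$ into one of the same form, with
\begin{equation}
\label{eq:W}
 \frac{\partial W(r)}{\partial Y}=\frac{\ab}{2\pi}\int d^2z\,
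 \frac{r^2}{z^2(z-r)^2}\,\bigl[W(z)-W(r)\bigr].
\end{equation}
This equation is closed, and it is exact in $N_c$. The argument applies
to any number of spectators, so it can be repeated at every step in $Y$.

To pass to momentum space, take $W=e^{iq\cdot r}$ and put $l=q-k$. From
$e(z)=\int d^2k\,e^{ik\cdot z}\,k/(2\pi i\,k^2)$ we find
\begin{equation}
 \int d^2z\,u^2\,e^{iq\cdot z}=-\int d^2k\,\frac{k\cdot l}{k^2l^2}
 \,(e^{ik\cdot r}-1)(e^{il\cdot r}-1).
\end{equation}
The same formula at $q=0$ gives the virtual term. Terms independent of
$r$ may be dropped, since $\sum_j{\bf T}_j$ annihilates the outgoing
state. Using $k\cdot l+k^2=k\cdot q$, the right-hand side of
(\ref{eq:W}) becomes
\begin{equation}
 \frac{\ab}{2\pi}\int d^2k\left[\frac{2k\cdot q}{k^2l^2}\,e^{ik\cdot r}
 -\left(\frac1{l^2}+\frac{k\cdot q}{k^2l^2}\right)e^{iq\cdot r}\right].
\end{equation}
We regulate the infrared by $|l|>\lambda$. Only the $1/l^2$ term diverges
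in the ultraviolet. It must be cut at $|l|=\mu$, because harder virtual
gluons are already in $T(\mu,M)$. The average of $k\cdot q/k^2$ over the
direction of $l$ is $\theta(q^2-l^2)$. Therefore
\begin{equation}
\label{eq:j}
 \frac{\partial j^i(q)}{\partial Y}=\frac{\ab}{\pi}\int_{|l|>\lambda}
 d^2k\,\frac{k\cdot q}{k^2l^2}\,j^i(k)-\frac{\ab}{2}
 \left[\ln\frac{\mu^2}{\lambda^2}+\ln\frac{q^2}{\lambda^2}\right]j^i(q).
\end{equation}
The two virtual terms are the Sudakov logarithm of the active gluon and
the Regge trajectory of the screening gluon.

For forward protons, contraction with $q^i$ gives
\begin{equation}
\label{eq:F}
 \frac{\partial F(q^2)}{\partial Y}=\ab\left[\int_{|l|>\lambda}
 \frac{d^2k}{\pi l^2}\,\frac{q^2}{k^2}\cos^2\!\phi\;F(k^2)
 -F(q^2)\ln\frac{q^2}{\lambda^2}\right]
 +\frac{\ab}{2}\,F(q^2)\ln\frac{q^2}{\mu^2},
\end{equation}
where $\phi$ is the angle between $k$ and $q$. The dependence on
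$\lambda$ cancels. Without the factor $\cos^2\phi$ the bracket would be
the BFKL kernel~\cite{BFKL}. On $(q^2)^a$, with $0<{\rm Re}\,a<1$, that
kernel has the eigenvalue $\chi(a)=2\psi(1)-\psi(a)-\psi(1-a)$. The
difference follows from
\begin{equation}
 \int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{\sin^2\phi}{(q-k)^2}
 =\frac{1}{2\max(k^2,q^2)} ,
\end{equation}
and so the bracket in (\ref{eq:F}) has the eigenvalue
\begin{equation}
\label{eq:kappa}
 \kappa(a)=\chi(a)-\frac1{2a}-\frac1{2(1-a)} .
\end{equation}

Before solving this equation we give three checks. First,
$\kappa(a)=\kappa(1-a)$. The kernel is thus symmetric in the measure
$dQ^2/Q^4$, and $I$ does not depend on how $L$ is divided between the
protons.

Second, the real term can be found independently from $s$-channel
unitarity. Consider the cut through one extra gluon $l$, with momentum
transfers $k$ and $q$ above and below it. On the Higgs side of the cut the
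gluon is too soft to alter the fusion. The amplitude there is
proportional to $k\cdot q/(k^2q^2)$ times the eikonal current $l/l^2$ of
the two active gluons. On the other side the gluon comes from a Lipatov
vertex~\cite{BFKL}, and the amplitude is proportional to
$(q-l\,q^2/l^2)/(k^2q^2)$. Since
\begin{equation}
 \frac{l}{l^2}\cdot\left(q-l\,\frac{q^2}{l^2}\right)=-\frac{k\cdot q}{l^2},
\end{equation}
the product is proportional to $(k\cdot q)^2/(k^4q^4l^2)$. This is what
the real term of (\ref{eq:F}) gives when inserted in $I$. Its coefficient
is fixed by the cancellation of $\ln\lambda$.

Third, at $a=\frac12+i\nu$ we have
\begin{equation}
 -\kappa=\psi(\textstyle\frac32+i\nu)+\psi(\frac32-i\nu)-2\psi(1)
 -\displaystyle\frac{1}{2(\nu^2+\frac14)} .
\end{equation}
This is the known eigenvalue of the colour-adjoint BFKL kernel at
conformal spin one~\cite{BLS}. One expects it for a Reggeized gluon in
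the presence of a fixed adjoint source.

We now solve (\ref{eq:F}). Put $t=\ln(Q^2/\mu^2)$ and introduce
\begin{equation}
 \Phi(Q^2;Y)=\int_0^{Q^2}\frac{dk^2}{k^2}\,F(k^2;Y),\qquad
 \Phi(Q^2;0)=G(Q^2).
\end{equation}
With $F=D\Phi$ and $tD=Dt-1$, the equation becomes
\begin{equation}
\label{eq:Phi}
 \frac{\partial\Phi}{\partial Y}=\ab\left[\delta\kappa(D)+\frac t2\right]\Phi,
 \qquad
 \delta\kappa(a)=\kappa(a)-\frac1{2a}=\frac12\,\frac{d\ln R}{da},
\end{equation}
where $R$ is the function (\ref{eq:R}).

The function $\delta\kappa$ is analytic for $|{\rm Re}\,a|<1$. Equation
(\ref{eq:Phi}) therefore couples different values of $t$ with a weight
which falls exponentially with their separation. Physically, $\Phi$ is
the matrix element of a colour-singlet operator of size $1/Q$, from which
gluons with $k_t\ll Q$ decouple. Low momenta enter only through $G$, and
the running of $\ab$ inside (\ref{eq:Phi}) is an $O(\alpha_s)$ effect.

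Because $R(D)\,t\,R(D)^{-1}=t+2\delta\kappa(D)$, the exact solution is
\begin{equation}
 \Phi=R(D)\left[e^{\ab Yt/2}\,R(D)^{-1}G\right].
\end{equation}
Take $Y=L/2$. For $t$ of order one,
$\sqrt{T(\mu,M)}\,e^{\ab Yt/2}=\sqrt{T(Q,M)}\,[1+O(\alpha_s)]$. The scale
$\mu$ drops out, and
\begin{equation}
\label{eq:f}
 f_i=\rho(D)\left[\sqrt{T}\,\hat G_i\right],\qquad
 \rho(a)=aR(a)=e^{-4\gamma_Ea}\,
 \frac{\Gamma(1-a)\Gamma(2-a)}{\Gamma(a)\Gamma(1+a)} .
\end{equation}
The local exponent $a_i=\eta+\gamma_i$ changes only by $O(\alpha_s)$ per
unit of $t$. For $0<a_i<1$, a range which contains the saddle point,
(\ref{eq:f}) is thus equivalent to
\begin{equation}
\label{eq:local}
 f_i=f_i^{\rm Dur}\;\frac{R(\eta+\gamma_i)}{R(\gamma_i)}\,
 [1+O(\alpha_s)] .
\end{equation}

Finally, insert (\ref{eq:f}) in $I$. In the measure $dQ^2/Q^4$ the adjoint
of $D$ is $1-D$, and from (\ref{eq:f})
\begin{equation}
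 \rho(a)\,\rho(1-a)=e^{-4\gamma_E}.
\end{equation}
Parseval's formula for the Mellin transform on the line
${\rm Re}\,a=\frac12$ then gives (\ref{eq:main}). The pole of
(\ref{eq:local}) at $a_i=1$ comes from the local approximation, and it is
absent from (\ref{eq:main}).

All the terms that we have left out cost a power of $\alpha_s$ without an
accompanying $L$. They come from gluons within $O(1)$ of the ends of the
rapidity interval, from higher orders in the kernel, and from further
Coulomb exchanges at the scale $Q$.

It is now easy to see what the Durham formula contains. If we set
$\delta\kappa=0$, then $R=1$ and (\ref{eq:f}) reduces exactly to
(\ref{eq:dur}). That formula therefore keeps only the pole $1/(2a)$ of
$\kappa$, which comes from strongly ordered momenta, $k^2\ll q^2$. But
$\delta\kappa(0)=-\frac12$, so the difference appears already at one loop.
For quark targets the integrand contains a term $-\frac12\ab L$ times the
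Born one, which (\ref{eq:dur}) omits. This term belongs to the graphs in
which the extra gluon crosses the cut, so it does not conflict with the
virtual corrections computed in~\cite{CF}.

Let us now quantify the effect on the rate. At the saddle point
(\ref{eq:saddle}) we have $a_{1,2}=\frac12(1\pm\gamma_1\mp\gamma_2)$, and
the derivatives in (\ref{eq:dur}) give a factor $a_1a_2$. Hence
\begin{equation}
\label{eq:ratio}
 \frac{\sigma}{\sigma^{\rm Dur}}=\left[\frac{4e^{-4\gamma_E}}
 {[1-(\gamma_1-\gamma_2)^2]\,R(\gamma_1)R(\gamma_2)}\right]^2
 [1+O(\alpha_s)] .
\end{equation}
For $M\to\infty$ at fixed $x_i$ the $\gamma_i$ vanish, and
\begin{equation}
 \frac{\sigma}{\sigma^{\rm Dur}}\;\to\;16\,e^{-8\gamma_E}=0.158 .
\end{equation}
This limit does not depend on $N_c$, on $n_f$ or on the gluon
distribution. In the same limit the Gaussian integration in
(\ref{eq:main}) gives the absolute normalization,
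\begin{equation}
 I=e^{-4\gamma_E}\sqrt{\frac{8\pi^2}{(\beta_0+2N_c)\,\alpha_s(Q_*^2)}}\;
 \frac{T(Q_*,M)\,G_1(Q_*^2)\,G_2(Q_*^2)}{Q_*^2},
\end{equation}
where $Q_*$ solves $\ab L=2$.

For a Higgs at central rapidity $\gamma_1=\gamma_2=\gamma$, and
(\ref{eq:ratio}) equals $[R(\frac12)/R(\gamma)]^4$. The series
\begin{equation}
 \ln R(a)=\ln(1-a)+4\sum_{n\ge1}\frac{\zeta(2n+1)}{2n+1}\,a^{2n+1}
\end{equation}
gives the following values.
\begin{center}
\begin{tabular}{c|cccccc}
$\gamma$ & 0 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5\\ \hline
$R(\gamma)$ & 1 & 0.901 & 0.811 & 0.733 & 0.671 & 0.630\\
$\sigma/\sigma^{\rm Dur}$ & 0.158 & 0.24 & 0.37 & 0.55 & 0.78 & 1
\end{tabular}
\end{center}
At $\gamma=\frac12$ the saddle point has $\eta=0$, and the correction
disappears as it should. At the LHC $x_i\approx0.01$, for which
$\gamma=0.2$--$0.3$ is a representative range. The new terms then lower
the Higgs rate by a factor of about two to three. This is in addition to
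the reduction found in~\cite{CF}.

These numbers are NLL values, and at $M=125$~GeV the remaining
$O(\alpha_s)$ terms are not small. To gauge their size, take $x_1=x_2$ and
$h=\sqrt T\,G/Q$. An integration by parts gives
$I^{\rm Dur}=\int dt\,[h^2/4+(Dh)^2]$. The second term is beyond NLL. In
the Gaussian approximation at fixed $x_i$ its relative size is
$(\beta_0+2N_c)\alpha_s/4\pi$, which is 0.25 for $\alpha_s=0.22$ and
$n_f=4$. We have not computed the full $O(\alpha_s)$ correction. Nor have
we made a convolution with fitted partons, or a comparison with the
Tevatron data on exclusive dijets and diphotons, to which the correction
also applies.

We come last to the signal-to-background ratio. The gluons which we have
summed are far in rapidity from the central system, so they do not resolve
it. For forward protons the factor (\ref{eq:ratio}) is therefore common to
$H\to b\bar b$ and to the $b\bar b$ continuum. It cancels in $S/B$, while
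$S/\sqrt B$ is multiplied by its square root.

If the protons have transverse momenta $p_{1,2}$, with $p_{1,2}^2\ll Q^2$,
equation (\ref{eq:j}) still holds. It leaves the index $i$ untouched, and
it does not mix the azimuthal harmonics in $q$. The first harmonic
dominates at large $q$. Indeed, for $k^2\ll q^2$ the kernel reduces to
$k\cdot q/(k^2q^2)$, and the other harmonics start one power of $q$ lower.
They are paired in (\ref{eq:Iik}), so they contribute at relative order
$1/Q^2$. The first harmonic at $Y=0$ is fixed by
\begin{equation}
 G^{im}(Q^2)=\int^{Q^2}\frac{d^2q}{\pi q^2}\;j^i(q;0)\,q^m .
\end{equation}
This is the correlator of the active gluon with the Coulomb field of the
spectators at its position. In other words, it is the twist-two skewed
gluon distribution with open indices. Its trace is $G$, and its symmetric
traceless part is the gluon transversity distribution~\cite{Diehl}.

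Each component of the first harmonic obeys (\ref{eq:F}). The same solution
therefore gives, up to power corrections,
\begin{equation}
\label{eq:tensor}
 I^{ik}=2e^{-4\gamma_E}\int\frac{dQ^2}{Q^4}\;T(Q,M)\,
 \hat G_1^{im}\,\hat G_2^{km}.
\end{equation}
For each proton write
\begin{equation}
 \hat G^{im}=\frac{\hat G}{2}\left[\delta^{im}
 +\tau\left(\frac{2p^ip^m}{p^2}-\delta^{im}\right)\right],
\end{equation}
with $\tau$ taken at the saddle point. The terms of (\ref{eq:tensor}) which
are linear in $\tau$ have $|J_z|=2$. After averaging over the proton
azimuths, their weight relative to $J_z=0$ is $\tau_1^2+\tau_2^2$.

The usual estimate of this weight is
$\langle p^2\rangle^2/\langle Q^2\rangle^2$~\cite{HKRS}, which falls as a
power of $Q$. By contrast, $\tau$ is a ratio of twist-two distributions.
For example, a quark target at lowest order has
$j^i\propto(q-p)^i/(q-p)^2$, and
\begin{equation}
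 G^{im}\propto\frac{\delta^{im}}2\ln\frac{Q^2}{p^2}
 -\left(\frac{p^ip^m}{p^2}-\frac{\delta^{im}}2\right),\qquad
 \tau=-\frac1{\ln(Q^2/p^2)} .
\end{equation}
For a proton $\tau$ vanishes like $p^2$ in the forward direction, but on a
hadronic scale rather than on the scale $Q^2$.

The colour-singlet Born amplitudes for $gg\to b\bar b$ are proportional to
those for $\gamma\gamma\to b\bar b$. For $m_b\ll M$ and large scattering
angle $\theta$, the ratio of the $|J_z|=2$ and $J_z=0$ cross sections is
$M^2(1-\cos^4\theta)/8m_b^2$~\cite{BKSO}. With Born subprocesses, and
before rescattering, we obtain
\begin{equation}
 \frac SB=\left(\frac SB\right)_{J_z=0}
 \left[1+(\tau_1^2+\tau_2^2)\,\frac{M^2}{8m_b^2}\,(1-\cos^4\theta)\right]^{-1}
\end{equation}
at each $\theta$. Here we have dropped the terms of order $\tau^2$ which
are not enhanced by $M^2/m_b^2$. For $M=125$~GeV and a running mass
$m_b=3$~GeV, the values $\tau_1=\tau_2=0.05$ would double the background
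at $\theta=90^\circ$. We do not know $\tau$ for the proton, and a
prediction of $S/B$ at finite proton transverse momentum requires it.

\section*{Acknowledgements}

Several methods used here come from other problems. The expansion of
Wilson-line evolution in a Reggeized gluon field follows
Caron-Huot~\cite{SCH}. Sudakov logarithms were combined with rapidity
evolution, for inclusive cross sections, in~\cite{MXY}. The saddle point,
the ratios of $\Gamma$ functions and the spurious pole of the local
formula have counterparts in transverse-momentum resummation~\cite{QT}.

\end{document}
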